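# Non-singular Flat Cosmologies in a Higher-Curvature Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when the Lagrangian $f(R)=-2\Lambda+R+\xi R^2$ in $d+1$ dimensions allows a flat, homogeneous and isotropic universe to avoid the singularity. The matter is any finite mixture of perfect fluids with $p_i/\rho_i>-1/d$, and the sign of $f'$ is not restricted. We prove that a solution of bounded curvature exists if and only if the vacuum theory has a de Sitter solution with $f'<0$. For $\xi>0$ every solution is geodesically incomplete, whatever the values of $d$ and $\Lambda$. Non-singular universes that end with a positive gravitational coupling exist only for $d\ge4$, and we give their exact parameter range. For a single fluid $p=\gamma\rho$ with $\gamma>-1$, periodic universes exist if and only if $\xi<0$, $\Lambda<0$ and $\gamma<-1/d$.

## 1 Introduction

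In Einstein gravity a flat universe filled with ordinary matter cannot pass from contraction to expansion. A term $\xi R^2$ in the Lagrangian can produce such a bounce. A bounce is a local event, however, and the curvature may still diverge before or after it. Whether the singularity is avoided is a question about entire solutions.

Earlier work on this question is of two kinds. The first constructs bounces. For $d=3$, Ruzmaikina and Ruzmaikin [1] found that a negative $\xi$ removes the initial singularity of the radiation universe, but that the solutions do not approach the Friedmann one. Related results, including ones for dust, are found in [2,3] and reviewed in [4]. Local conditions for a bounce were derived in [5,6], and the existence of cycling universes was left open in [5]. Cyclic models were later studied for specially chosen functions $f$ [7].

The second kind describes all solutions of a restricted model. The vacuum case was treated by Müller and Schmidt [8] and by Alho, Carloni and Uggla [9], and a phase-plane analysis in higher dimensions is given in [10]. Recently Alho, Lima and Mena [11] obtained the global dynamics with a perfect fluid, and Ivanov and Vernov [12] integrated the radiation case. Both papers concern $d=3$ and a pure $R^2$ Lagrangian with positive coefficient, without the Einstein and cosmological terms.

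Ezawa et al. [13] considered the full Lagrangian in general dimension. They classified its exponential vacuum solutions and integrated the equations with a fluid numerically. They saw no sign that the singularity is avoided, but left open whether the solutions with $\xi>0$ join non-singular ones at earlier times. They also concluded that the dimension has only a quantitative effect.

In this paper we settle the existence of non-singular flat universes in that model for all $d\ge2$, $\xi\neq0$ and $\Lambda$. The answer can be read off from the exponential solutions of [13]. It excludes $\xi>0$, and it differs qualitatively between $d\le3$ and $d\ge4$. To our knowledge, no necessary and sufficient condition of this kind has been given before.

Section 2 contains the equations and the monotonic quantities on which the proofs rest. In section 3 we state and prove the results. Section 4 discusses their meaning and their limits.

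## 2 Formulation

### 2.1 Basic equations

We use units $8\pi G=1$ and put

$$f(R)=-2\Lambda+R+\xi R^2,\qquad F\equiv f'(R)=1+2\xi R. \tag{2.1}$$

The field equations are

$$FR_{\mu\nu}-\tfrac12 f g_{\mu\nu}+g_{\mu\nu}\Box F-\nabla_\mu\nabla_\nu F=T_{\mu\nu}. \tag{2.2}$$

The matter consists of $n\ge1$ separately conserved fluids with $\rho_i>0$ and $p_i=\gamma_i\rho_i$, where the constants $\gamma_i$ exceed $-1$. The totals are $\rho$ and $p$. Except in Theorem 4, we assume

$$\gamma_i>-1/d. \tag{2.3}$$

For $d=3$ this is the strict form of the strong energy condition. When $\xi<0$ we write $\alpha=-\xi$. The letters $c$ and $C$ denote positive constants that may change from line to line.

### 2.2 Homogeneous, isotropic and flat spacetimes

For $ds^2=-dt^2+a(t)^2d\mathbf x^2$ and $H=\dot a/a$, we have $\rho_i\propto a^{-d(1+\gamma_i)}$ and

$$R=2d\dot H+r,\qquad r\equiv d(d+1)H^2. \tag{2.4}$$

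Equations (2.2) reduce to

$$2dH\dot F+d(d-1)FH^2=\xi R^2+2\Lambda+2\rho, \tag{2.5}$$

$$\ddot F-H\dot F+(d-1)F\dot H=-(\rho+p). \tag{2.6}$$

Their combination gives the trace equation

$$d(\ddot F+dH\dot F)=\rho-dp-P(R),\qquad P(R)\equiv\tfrac{d-3}{2}\xi R^2+\tfrac{d-1}{2}R-(d+1)\Lambda. \tag{2.7}$$

Equations (2.4) and (2.6), with the conservation laws, form a polynomial system for

$$x=(H,R,\dot R,\rho_1,\dots,\rho_n).$$

It preserves the constraint (2.5), and it is regular at $H=0$ and at $F=0$. By a *solution* we mean a maximal solution of this constrained system, defined on an interval $(t_-,t_+)$. Time reversal maps solutions to solutions, so a solution is even about any time at which $H=\dot R=0$.

A solution is called *non-singular* if its Kretschmann scalar, $4d(\dot H+H^2)^2+2d(d-1)H^4$, is bounded on $(t_-,t_+)$. This means that $H$ and $\dot H$ are bounded.

### 2.3 Monotonic quantities

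Put $k=(d-3)/2$ and $b=(d-1)/2$. For a constant $\sigma$ we define

$$X_\sigma=a^k\big[\dot F+bH(F+\sigma)\big],\qquad X\equiv X_0,\qquad Z\equiv X_1.$$

For $d=3$, combinations of this type serve as variables in [9,11]. The definition and (2.5) give

$$\big[a^b(F+\sigma)\big]^{\cdot}=aX_\sigma,\qquad dHa^{-k}X_\sigma=\tfrac12\xi R^2+\Lambda+\rho+db\sigma H^2. \tag{2.8}$$

By (2.6),

$$a^{-k}\dot X=2bH\dot F-bF\dot H+kbH^2F-(\rho+p).$$

We eliminate $H\dot F$ by (2.5) and use $(a^kH)^{\cdot}=a^k(R/2d-2H^2)$. This gives

$$\dot X_\sigma=a^k\Big[\frac b{2d}\big(4\Lambda+(\sigma-1)R\big)-2b\sigma H^2-\frac{\rho+dp}{d}\Big]. \tag{2.9}$$

In particular,

$$\dot Z=-a^k\big[B+(d-1)H^2\big],\qquad B\equiv\frac{\rho+dp-(d-1)\Lambda}{d}. \tag{2.10}$$

Next let $W=a^d[3\dot F+(d-3)HF+2dH]$. By (2.6),

$$a^{-d}\dot W=4dH\dot F+2d(1-F)\dot H+d\big[(d-3)F+2d\big]H^2-3(\rho+p),$$

and the same elimination gives

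$$\dot W=a^d\big[A+d(d-1)H^2\big],\qquad A\equiv4\Lambda+\rho-3p. \tag{2.11}$$

Finally, (2.6) can be written as

$$(\dot F-HF)^{\cdot}+dF\dot H=-(\rho+p). \tag{2.12}$$

Inserting (2.1) and (2.4), we obtain

$$\dot Q=-4\xi d^2\dot H^2-(\rho+p), \tag{2.13}$$

$$Q\equiv4\xi d(\ddot H+dH\dot H)+(d-1)H+\tfrac23\xi d(d+1)(d-3)H^3.$$

Under (2.3) we can form a quantity $G$ that increases for every value of $\xi$ and $\Lambda$. If $\Lambda\le0$, take $G=-Z$. If $\Lambda>0$, then $B$ is a decreasing function of $a$ with one zero $a_0$. Put $s=a^{(d+3)/2}$, $s_0=s(a_0)$ and $G=W-3s_0Z$. Then

$$a^{-k}\dot G\ge s(A+3B)+3(s_0-s)B\ge\frac{d+3}{d}\,s\,(\Lambda+\rho),$$

because $A+3B=(d+3)(\Lambda+\rho)/d$ and $(s_0-s)B\ge0$. In both cases

$$\dot G\ge\psi(a)>0, \tag{2.14}$$

with $\psi$ continuous.

We also need a high-curvature limit. Rescale the variables by $t\to t/\epsilon$, $H\to\epsilon H$, $R\to\epsilon^2R$ and $\rho_i\to\epsilon^4\rho_i$. The equations keep their form, with $F=\epsilon^2+2\xi R$ and with $\epsilon^4\Lambda$ in place of $\Lambda$. We call the case $\epsilon=0$ the *scale-free system*. In it, (2.8) holds for $\sigma=0$, equation (2.13) holds with the term $(d-1)H$ omitted from $Q$, and

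$$\dot X=-a^k(\rho+dp)/d. \tag{2.15}$$

## 3 Solutions

### 3.1 Exponential solutions and statement of the results

The equilibria of the system have $\rho=0$, $R=r\ge0$ and $P(R)=0$. They are the exponential solutions of [13], together with Minkowski space when $\Lambda=0$, and they are finite in number. Consider the condition

> **(S)** The vacuum theory has a de Sitter solution with $F<0$.

This requires $\xi<0$. In that case $F$ vanishes at $R=1/(2\alpha)$, where

$$P\Big(\frac1{2\alpha}\Big)=\frac{(d+1)(1-8\alpha\Lambda)}{8\alpha}.$$

For $d\le3$, $P$ increases without bound on $R\ge0$. For $d\ge4$, it increases up to a maximum at $R=(d-1)/[2\alpha(d-3)]$, which exceeds $1/(2\alpha)$. Hence (S) holds exactly in the following cases:

$$\begin{array}{lll}
\text{I.}&d=2,3:&\xi<0\ \text{ and }\ 8|\xi|\Lambda>1,\\[2mm]
\text{II.}&d\ge4:&\xi<0\ \text{ and }\ 8|\xi|\Lambda\le\dfrac{(d-1)^2}{(d+1)(d-3)}.
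\end{array} \tag{3.1}$$

The last inequality is $\eta\ge-1$, where $\eta=8\Lambda\xi(d+1)(d-3)/(d-1)^2$ is the parameter of [13].

**Theorem 1.** *For any given mixture of fluids obeying (2.3), non-singular solutions exist if and only if (S) holds. Each of them is causally geodesically complete and tends to an equilibrium, with $a\to\infty$, as $t\to\pm\infty$.*

**Theorem 2.** *Assume (2.3). Non-singular solutions with $\lim_{t\to\infty}F>0$ exist if and only if*

$$d\ge4,\qquad\xi<0,\qquad0\le8|\xi|\Lambda<1. \tag{3.2}$$

*They all have $\lim_{t\to-\infty}F<0$. In the range (3.2) there is, for every $a_b>0$, such a solution with a single bounce at $a=a_b$. If $\Lambda=0$, it approaches the Friedmann law: $d(d-1)H^2/2\rho\to1$.*

The next result allows the curvature to diverge at infinite time.

**Theorem 3.** *Assume (2.3). Causally geodesically complete solutions exist if (S) holds, and also if $d=3$ and $\xi<0$. In all other cases, and in particular whenever $\xi>0$, every solution is timelike geodesically incomplete. In the one case $d\ge4$, $\xi<0$, $\eta<-1$, the last statement is made only for $\gamma_i\le1/d$.*

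**Theorem 4.** *For a single fluid with $\gamma>-1$, a solution with periodic $a(t)$ exists if and only if $\xi<0$, $\Lambda<0$ and $\gamma<-1/d$.*

For $d\le3$ these periodic solutions violate (S). The number $-1/d$ in Theorem 1 therefore cannot be lowered.

### 3.2 Bounded solutions

**Lemma 1.** *The following hold for all $\gamma_i>-1$.*

*(a) If $H$ is bounded on $[t_0,t_+)$, then $t_+=\infty$.*

*(b) If $\rho$ is also bounded there, so is $x$.*

*(c) A non-singular solution exists for all $t$, has bounded $x$, and is causally geodesically complete.*

*Proof.* (a) On a bounded time interval, $a^{\pm1}$ and $\rho$ are bounded, and so is $\dot Z$ by (2.10). Then (2.8) bounds $F$ and $\dot F$, so the solution can be continued. The same proof works in the scale-free system, with $X$ in place of $Z$.

(b) Take any interval of length 3 and normalize $a=1$ at its midpoint. Then $a^{\pm1}$ and $\dot Z$ have bounds that do not depend on the interval. By (2.4), the mean of $R$ over a unit interval is bounded. Thus $a^b(F+1)$ is bounded at some point of the first unit subinterval and at some point of the last. By (2.8) and the mean value theorem, $Z$ is bounded at one point, and hence on the whole interval. The bounds on $F$ and $\dot F$ follow.

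(c) By (a) the solution exists for all $t$. Multiply (2.12) by translates of a fixed bump function and integrate by parts. This bounds the local means of $\rho+p$. Since $|\dot\rho_i|\le C\rho_i$, the density is bounded, and (b) applies. Moreover $a\ge c>0$. The affine parameter of a causal geodesic is $\int(e+\ell^2/a^2)^{-1/2}dt$, with $e=0$ or $1$ and $\ell$ constant, and so it diverges at both ends. ∎

**Lemma 2.** *Under (2.3), a non-singular solution has $a\to\infty$ and converges to an equilibrium as $t\to\pm\infty$.*

*Proof.* It suffices to treat $t\to+\infty$. Suppose that $a(t_j)\le C$ along a sequence $t_j\to\infty$. Then $G(t_j)$ is bounded, so the increasing function $G$ is bounded above. But by (2.14) it gains a fixed amount on each interval $[t_j,t_j+1]$. This contradiction shows that $a\to\infty$.

The limit set $\Omega$ of $x(t)$ is therefore a compact, connected, invariant set of vacuum states. We use the usual argument for gradient-like flows. By (2.13), $\tilde Q=-(\operatorname{sgn}\xi)\,Q$ increases strictly along every vacuum orbit other than an equilibrium.

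Suppose that $\liminf\tilde Q<q<\limsup\tilde Q$. We may choose $q$ different from the values of $\tilde Q$ at the equilibria. Every point of $\Omega$ with $\tilde Q\ge q$ then has $\tilde Q>q$ after unit time. By compactness, $\tilde Q(t)\ge q$ implies $\tilde Q(t+1)>q$ for all large $t$. Since also $\dot{\tilde Q}\ge-o(1)$, we get $\liminf\tilde Q\ge q$, a contradiction.

Thus $\tilde Q$ converges and is constant on $\Omega$. So $\Omega$ consists of equilibria, and being connected it is a single one. ∎

### 3.3 Expanding solutions for negative $\xi$

Throughout this subsection $\xi=-\alpha<0$. Where $H>0$ we use $N=\ln a$ as time, denote $N$-derivatives by primes, and put $v=H^{3/2}$. This adapts the substitution of [1].

With $u=H^2$, we have $R=du'+d(d+1)u$, and (2.5) reads

$$\alpha d^2\big[4uu''-u'^2+4duu'+(d+1)(d-3)u^2\big]=d(d-1)u-2(\Lambda+\rho).$$

Since $4uu''-u'^2=\frac{16}3v^{5/3}v''$, this becomes

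$$v''+dv'=\mu v^{-5/3}\Big[\frac{P(r)}{d+1}-\rho\Big]=-mv+\nu v^{-1/3}-\mu(\Lambda+\rho)v^{-5/3}, \tag{3.3}$$

where

$$\mu=\frac{3}{8\alpha d^2},\qquad\nu=\frac{d(d-1)}2\mu,\qquad m=\frac{3(d+1)(d-3)}{16}.$$

We say that an expanding solution *recollapses* if $H$ reaches zero at a finite later time.

**Lemma 3.** *For all $\gamma_i>-1$, an expanding solution either recollapses or has $a\to\infty$. Suppose that in the second case $H$ is eventually bounded away from zero. Then $t_+=\infty$ if $d\ge3$, and $x$ is bounded to the future if $d\ge4$.*

*Proof.* Suppose that $H>0$ up to $t_+$ and that $N\to N_1<\infty$. Where $v\ge1$, (3.3) has the form $v''+dv'=q(N)v$ with $q$ bounded. If $v$ were unbounded, there would be points arbitrarily close to $N_1$ with $v\ge2$ and $v'\ge0$. From such a point the linear equation keeps $v$ above 1, and hence bounded, up to $N_1$. So $H$ is bounded.

By Lemma 1, $t_+=\infty$ and all derivatives of $H$ are bounded. As $H$ is integrable, it tends to zero together with its derivatives. Then (2.6) gives $\rho+p\to0$, which is impossible when $a$ is bounded.

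If $v\ge c$, then $v''+dv'+mv$ is bounded. For $d\ge4$ we have $m>0$, so $v$ is bounded and Lemma 1 applies. For $d=3$ we get $v=O(N)$, so $t=\int v^{-2/3}dN$ diverges. ∎

The next two lemmas give regions that an expanding solution cannot leave.

**Lemma 4.** *Let $8\alpha\Lambda\le1$ and $R_1=\max(4\Lambda,0)$. Suppose that at some time $H\ge0$, $R>R_1$ and $X\le0$. Then at all later times $H>0$, $R>R_1$, $X<0$ and $\dot X<0$. Moreover $\limsup F\le0$, and $H$ is eventually bounded away from zero.*

*Proof.* As long as $R>R_1$, (2.4) keeps $H$ positive and (2.9) gives $\dot X<0$. At a first time with $R=R_1$ we would have $F\ge0$ and $\dot F\ge0$, hence $X\ge0$. So there is no such time.

By (2.8), $a^bF$ decreases, and $a\to\infty$ by Lemma 3. Hence $\limsup F\le0$. Eventually $R\ge1/(4\alpha)$, and (2.4) then bounds $H$ from below. ∎

Now let $8\alpha\Lambda>1$ and assume (S). Let $R_*$ be the smallest positive root of $P$, and put $\sigma=2\alpha R_*-1$. By section 3.1, $\sigma>0$ and $(d-3)\sigma\le2$. Define

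$$\Phi(R,r)=\frac\alpha2R^2-\frac{(d-1)\sigma}{2(d+1)}\,r-\Lambda.$$

Then $\Phi(R_*,R_*)=P(R_*)/(d+1)=0$. The function $\Phi(r,r)$ increases for $r\ge R_*$, because $\sigma/2<\alpha R_*$.

**Lemma 5.** *The open set*

$$\mathcal T=\{H>0,\ \ r>R_*,\ \ R>R_*,\ \ \rho<\Phi(r,r),\ \ \rho<\Phi(R,r)\}$$

*is invariant to the future.*

*Proof.* Consider a first exit from $\mathcal T$. Since $\rho>0$, the last two conditions exclude an exit through $r=R_*$ or $R=R_*$.

Suppose that $\rho=\Phi(r,r)\le\Phi(R,r)$ at the exit. Then $R\ge r$, so $\dot H\ge0$, and $\Phi(r,r)-\rho$ has a positive derivative. This is impossible at a first zero.

Suppose instead that $\rho=\Phi(R,r)\le\Phi(r,r)$, so that $R\le r$. By (2.8),

$$\Phi(R,r)-\rho=-dHa^{-k}X_\sigma.$$

The quantity $X_\sigma$ vanishes identically on the de Sitter solution $R=r=R_*$. Hence (2.9) and (2.3) give

$$\dot X_\sigma<\frac{ba^k}{2d}\Big[(\sigma-1)(R-R_*)-\frac{4\sigma}{d+1}(r-R_*)\Big].$$

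If $\sigma\le1$, the bracket is not positive. If $\sigma>1$, it is at most

$$\frac{(d-3)\sigma-(d+1)}{d+1}\,(r-R_*)\le0.$$

So $\Phi(R,r)-\rho$ has a positive derivative at its first zero, which is again impossible. ∎

### 3.4 Non-singular solutions

**Necessity in Theorem 1.** Consider a non-singular solution. By Lemma 2, $P$ has a root $R\ge0$, and $a$ attains a minimum. At the minimum, $H=0$, $R\ge0$ and

$$\xi R^2+2\Lambda+2\rho=0. \tag{3.4}$$

Suppose that $\xi>0$. Then (3.4) forces $\Lambda<0$. For $d\ge3$ this makes $P$ positive on $R\ge0$, a contradiction. For $d=2$ we have $k<0$, so $Z\to0$ at both ends, whereas $\dot Z<0$ by (2.10). Hence $\xi<0$.

For $d\ge4$, the existence of a real root of $P$ is condition II. For $d\le3$, the existence of a root $R\ge0$ gives $\Lambda\ge0$. Suppose that $8\alpha\Lambda\le1$. At the minimum of $a$,

$$\alpha R^2>2\Lambda\ge16\alpha\Lambda^2,$$

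so $R>4\Lambda$. There $X=a^k\dot F$, and after a time reversal we may assume $X\le0$. Lemma 4 gives $X\le-c$ at late times. Since $k\le0$, also $a^{-k}X\le-c$. But $a^{-k}X$ tends to the value of $bHF$ at the limiting equilibrium. This equilibrium is then a de Sitter solution with $F<0$, which contradicts (3.1). Hence condition I holds.

**Sufficiency in Theorem 1.** For $\Lambda+\rho(a_b)>0$, consider the bounce data

$$a=a_b,\qquad H=0,\qquad R=R_b\equiv\sqrt{2\big(\Lambda+\rho(a_b)\big)/\alpha},\qquad\dot F=\beta. \tag{3.5}$$

Here we take $\beta=0$, so that the solution is even and only $t>0$ needs to be examined.

If $d\ge4$ and $8\alpha\Lambda\le1$, then $R_b>R_1$. Lemmas 4 and 3 show that every such solution is non-singular. It remains to treat $8\alpha\Lambda>1$, which we do in three steps.

*Step 1: for small $a_b$ the solution enters $\mathcal T$ before any recollapse.* Rescale with $\epsilon=R_b^{-1/2}$ and let $a_b\to0$. The data converge to data of the scale-free system with $H=\dot R=0$, $R=1$ and $\rho=\alpha/2$.

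In that system, $X<0$ for $t>0$ by (2.15). While $H>0$, this means $\alpha R^2>2\rho$ by (2.8). Hence $R$ and $H$ remain positive.

There is also a time at which $\alpha r^2>2\rho$. Indeed, if $\dot H$ ever vanishes, then $r=R$ at that time. Otherwise $H$ increases, and either $H$ is unbounded, or $t_+=\infty$ and $\rho\to0$.

These strict inequalities persist for small $\epsilon$. In the original variables they place the solution in $\mathcal T$. For $d\ge4$, Lemmas 5 and 3 now complete the proof.

*Step 2: for $d\le3$ and large $a_b$ the solution recollapses.* As $a_b\to\infty$, we have $R_b\to R_0\equiv\sqrt{2\Lambda/\alpha}$, and $P(R_0)=b(R_0-4\Lambda)<0$. So for large $a_b$ we have $P(R_b)<0$ and

$$P(R)+dp-\rho<0\qquad\text{for }\ 0\le R\le R_b,\quad a\ge a_b.$$

Equation (2.7) reads

$$2d\alpha\,(a^d\dot R)^{\cdot}=a^d\big[P(R)+dp-\rho\big]. \tag{3.6}$$

As long as $\dot H>0$, it shows that $R$ decreases, so that $r<R<R_b$. If $\dot H$ reaches zero, the right-hand side of (3.3) is negative there and keeps $v'$ negative afterwards. Thus $r<R_b$ during the whole expansion, and $v''+dv'\le-c$. A positive function cannot satisfy this on a half-line. So $N$ is bounded, and the solution recollapses by Lemma 3.

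*Step 3: an intermediate value of $a_b$.* The set of $a_b$ for which the solution enters $\mathcal T$ before recollapsing is open. The set for which it recollapses is also open, since by (3.4) the zeros of $H$ are simple when $\Lambda\ge0$. The two sets are non-empty, and they are disjoint by Lemma 5. Hence some $a_b$ lies in neither.

The corresponding solution expands throughout $(0,t_+)$ and never enters $\mathcal T$. Whenever $r>R_*$ and $\Phi(r,r)>\rho(a_b)$, it must have $\dot H<0$, since otherwise $R\ge r$ and it would lie in $\mathcal T$. Therefore $H$ is bounded, and the solution is non-singular by Lemma 1.

The remaining assertions of Theorem 1 are Lemmas 1(c) and 2. ∎

As a check, take $d=3$ with radiation. The constant-curvature bounce

$$a^2=a_b^2\cosh\big(2\sqrt{\Lambda/3}\;t\big),\qquad R=4\Lambda,$$

solves the equations with $\rho(a_b)=\Lambda(8\alpha\Lambda-1)$. This density is positive exactly under condition I. Bounces of this form are discussed in [12,14].

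**Proof of Theorem 2.** A solution of the stated kind requires (S) and a root of $P$ in $[0,1/(2\alpha))$. By section 3.1 this is (3.2). Lemma 4, applied at the minimum of $a$ as above, shows that the limit of $F$ is not positive at one end. It is not zero either, since $P(1/(2\alpha))\ne0$. So that end is the past, and the limit there is negative.

Conversely, assume (3.2), fix $a_b$, and vary $\beta\ge0$ in (3.5). After time reversal the past branch has $X\le0$ at the bounce. By Lemmas 4 and 3 it is bounded and has no further turning point.

For the future branch, let $\mathcal A$ be the set of $\beta$ for which $R>4\Lambda$ and $X<0$ at some time before any recollapse. Let $\mathcal B$ be the set for which the branch recollapses. Both sets are open in $[0,\infty)$. By Lemma 4 they are disjoint and $0\in\mathcal A$.

Large values of $\beta$ belong to $\mathcal B$. Indeed, in the time $\tau=\beta t$, equations (2.4) and (2.6) give, as $\beta\to\infty$,

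$$R\to R_b-\frac{\tau}{2\alpha},\qquad2d\beta H\to R_b\tau-\frac{\tau^2}{4\alpha},$$

uniformly on bounded intervals. The second limit changes sign.

Choose $\beta$ in neither set. The solution expands throughout, and $X\ge0$ whenever $R>4\Lambda$. Since $4\Lambda\le\sqrt{2\Lambda/\alpha}$, (2.8) gives

$$R\le\sqrt{2(\Lambda+\rho)/\alpha}\qquad(t>0).$$

By (2.4), $H$ is bounded, so the solution is non-singular. Its limiting curvature is at most $\sqrt{2\Lambda/\alpha}<1/(2\alpha)$. Hence the limit of $F$ is positive.

Finally let $\Lambda=0$, so that $v\to0$. Put $v_E=[2\rho/(d(d-1))]^{3/4}$, $w=v/v_E$ and $z=w'/w$. Then (3.3) becomes

$$z'+z^2+q_1z+q_0=\nu v^{-4/3}\big(1-w^{-4/3}\big),$$

with $q_0$ and $q_1$ bounded. Fix $\delta\in(0,1)$ and $L>\sup|v_E'/v_E|$, and take $N$ large.

- Where $w\ge1+\delta$, we have $z'\ge1$ whenever $|z|\le L$. If $z\ge-L$ and the solution stayed in this region, then eventually $z\ge L$ and $v\to\infty$, which is false. If $z<-L$ throughout, $w$ would tend to zero. So the solution leaves the region. It cannot return, since it would enter with $z\ge0$ and then stay.
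- Where $w\le1-\delta$, we have $z'\le-1-z^2/2$. If $z\le0$ at some point of this region, $z$ diverges at finite $N$, which is impossible. So the solution leaves this region too and cannot return.

Hence $w\to1$. ∎

### 3.5 Geodesically complete solutions

We now prove Theorem 3. Under (S), Theorem 1 provides a complete solution. If $d=3$, $\xi<0$ and (S) fails, then $8\alpha\Lambda\le1$. Lemmas 4 and 3 show that the even solutions (3.5) exist for all $t$ with $a\ge a_b$, so they are complete. These are bounces of the type found in [1].

In the remaining cases we may assume $(t_-,t_+)=\mathbb R$, since otherwise the comoving geodesics are incomplete.

*(i) Either $\xi>0$ and $d\ne3$, or $\xi<0$ and $d=2$.* We show that $x$ is bounded, so that Theorem 1 forces (S). The method of rescaling and doubling is taken from the theory of superlinear equations [15].

Put

$$M=1+|H|+|R|^{1/2}+|\dot R|^{1/3}+\rho^{1/4},$$

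and suppose that $M(s_j)\to\infty$. Let $t_j$ maximize $(1-|t-s_j|)M(t)$ on $|t-s_j|\le1$, and let $\delta_j=1-|t_j-s_j|$. Then $\delta_jM(t_j)\to\infty$, and $M\le2M(t_j)$ for $|t-t_j|\le\delta_j/2$. Rescale about $t_j$ with $\epsilon=1/M(t_j)$. A subsequence converges to a bounded, non-zero solution of the scale-free system on $\mathbb R$, with $\rho_i\ge0$.

If $\xi>0$, or if $\rho\equiv0$ for this limit, then $Q$ is bounded and monotonic. Hence $\dot H^2$ and $\rho$ are integrable. All derivatives are bounded, so $\dot H$, $\ddot H$ and $\rho$ tend to zero at both ends. The constraint then gives $(d-3)H^4\to0$. Thus $Q\to0$ at both ends, so $Q$ is constant and the limit solution is zero. This is a contradiction.

There remains the case $d=2$, $\rho>0$. Here $a$ is bounded below and $k<0$, so $X$ is bounded. By (2.15), $a^k(\rho+2p)$ is integrable. Its logarithmic derivative is bounded, so it tends to zero, and $a\to\infty$ at both ends. Then $X\to0$ at both ends, although $X$ decreases strictly. This is again a contradiction.

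*(ii) $\xi>0$ and $d=3$.* The quantity

$$Q=12\xi(\ddot H+3H\dot H)+2H$$

decreases strictly and is odd under time reversal. We may therefore assume that $Q\le-q<0$ for $t\ge0$. Integrating once and putting $y=a^{3/2}$, we obtain

$$6\xi\ddot y\le y\ln(\bar y/y)\le\bar y,\qquad\bar y\equiv Ce^{-3qt/4}.$$

For a suitable $K>0$, the function $y-K\bar y$ is concave and bounded below, hence non-decreasing. So $y$ has a limit in $[0,\infty]$. A non-zero limit would give $\ddot y\to-\infty$, which is impossible for positive $y$. Hence the limit is zero and $y\le K\bar y$. It follows that $\int^\infty a\,dt<\infty$, so every non-comoving causal geodesic is incomplete.

*(iii) $d\ge4$, $\xi<0$, $\eta<-1$ and $\gamma_i\le1/d$.* Here $P\le-c$, so (3.6) gives $\ddot R+dH\dot R\le-c$. After a time reversal and a shift we may assume $\dot R<0$ for $t\ge0$. If $R$ becomes negative, (2.4) drives $H$ to $-\infty$ in finite time. Otherwise $R$ is bounded for $t\ge0$, and by (2.4) so is $H$, because it exists for all time. The differential inequality then gives $\dot R\le-c$ at late times, which contradicts the boundedness of $R$. ∎

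### 3.6 Cyclic solutions

We now prove Theorem 4.

**Necessity.** By (2.6) there is no static solution. For a periodic one, (2.13) forces $\xi<0$. The case $\Lambda\ge0$ is excluded by (2.11) if $\gamma\le1/3$, and by (2.14) if $\gamma>1/3$. For $\Lambda<0$, (2.10) excludes $\gamma\ge-1/d$.

**Sufficiency.** Let $\xi<0$, $\Lambda<0$ and $-1<\gamma<-1/d$. We label the even solutions (3.5) by their bounce density $\rho_b>|\Lambda|$. By (3.4), a solution that is still expanding when $\rho<|\Lambda|$ never recollapses.

Let $\mathcal B$ be the open set of $\rho_b$ for which the solution recollapses with $\dot H<0$. On $\mathcal B$, the value $D(\rho_b)$ of $\dot F$ at the recollapse is continuous. If $D$ vanishes somewhere, the solution is even about two different times and is therefore periodic. We show that this happens.

*Large $\rho_b$ lie in $\mathcal B$, with $D>0$.* Rescale as in Step 1. In the scale-free limit, (2.15) now makes $X$ positive and increasing. Suppose that $H$ stayed positive. Then $\alpha R^2<2\rho$ by (2.8), so $H$ is bounded and $t_+=\infty$. Also $(a^bF)^{\cdot}=aX\ge c$ at late times, so $a^bR\to-\infty$. Therefore

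$$\big(a^{(d+1)/2}\big)^{\cdot\cdot}=\frac{d+1}{4d}\,a^{b+1}R\to-\infty,$$

which contradicts $H>0$. So the limit solution recollapses. At that time $\alpha R^2=2\rho>0$ and $\dot F=a^{-k}X>0$. These properties persist for large $\rho_b$.

*Values of $\rho_b$ close to $|\Lambda|$ do not lie in $\mathcal B$.* For $\rho_b=|\Lambda|$ the data are $H=R=\dot R=0$, and (2.6) gives $\ddot R>0$. For nearby $\rho_b$ we therefore have $\ddot R>0$ on a fixed interval $[0,t_0]$. Hence $H>0$ on $(0,t_0]$, and $\rho(t_0)<|\Lambda|$ by continuity.

*The end of the interval.* Let $(\rho_*,\infty)$ be the unbounded component of $\mathcal B$, so that $\rho_*>|\Lambda|$ and $\rho_*\notin\mathcal B$. The solution with $\rho_b=\rho_*$ cannot reach $\rho<|\Lambda|$ without a zero of $H$, because its neighbours would then do the same. By Lemma 3, $H$ has a first positive zero $t_1$. As $\rho_*\notin\mathcal B$, we have $\dot H=R=0$ and $\rho=|\Lambda|$ there.

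At $t_1$, (2.6) gives $\ddot R>0$. If $\dot R(t_1)\le0$, then either $\ddot H(t_1)<0$, or $\ddot H(t_1)=0$ and $\dddot H(t_1)>0$. In both cases $H$ would be negative just before $t_1$. Hence $\dot R(t_1)>0$. Shortly after $t_1$ we thus have $H>0$ and $\rho<|\Lambda|$.

For $\rho_b$ slightly above $\rho_*$, the recollapse must therefore occur near $t_1$. There $\dot F=-2\alpha\dot R<0$. So $D$ changes sign on $(\rho_*,\infty)$ and has a zero. ∎

## 4 Summary and discussion

For fluids obeying (2.3), the existence of a non-singular flat universe in the model (2.1) is decided by the vacuum theory alone. The criterion is the presence of a de Sitter solution with $f'<0$, and it does not depend on the composition of the matter.

This answers the question left open in [13]. For $\xi>0$ no flat solution is non-singular or geodesically complete, even if it is continued through $f'=0$. The solutions computed there cannot join a non-singular early phase governed by the same equations.

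The dimension also matters qualitatively. For $d=2,3$, a non-singular universe needs $|\xi|\Lambda>1/8$ and has a negative gravitational coupling at both ends. For $d\ge4$, any $\xi<0$ suffices when $\Lambda=0$, and a bounce of arbitrary density can lead to the ordinary Friedmann expansion. The obstruction found in [1] for $d=3$ thus disappears in higher dimensions.

These are existence results, and we do not claim that the solutions are realistic. Negative $\xi$ is the sign associated with the instability of [16]. In addition, the solutions of Theorem 2 cross $f'=0$, where anisotropies are known to diverge [17].

Several questions remain. We have not shown that the non-singular solution for $d\le3$ is unique. We have not decided geodesic completeness for fluids stiffer than radiation when $d\ge4$, $\xi<0$ and $\eta<-1$, although Theorem 1 excludes bounded curvature there. Spatial curvature adds terms of indefinite sign to the identities of section 2.3, so closed and open universes need a separate treatment.
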